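\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathscr A}
\newcommand{\F}{\mathscr F}
\newcommand{\M}{\mathscr M}
\newcommand{\T}{\mathscr T}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Tent spaces without admissibility]{Tent spaces without admissibility for Gaussian and log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a covering theorem for euclidean balls which holds for every log-concave measure, and deduce an atomic decomposition of the tent spaces $T^{p,q}$, $0<p<q\le\infty$, on the whole upper half-space. The tents are defined by inclusion of balls up to a small fraction of their measure. For the Gaussian measure in dimension $n\ge2$ we show that ordinary tents suffice on the region $\{t<\omega(|y|)\}$ if and only if $\limsup_{r\to\infty}\omega(r)/r<1$. We also find the exact order of growth of the Gaussian change of aperture constant.
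\end{abstract}

\maketitle

\section{Introduction}

The atomic decomposition of tent spaces, due to Coifman, Meyer and Stein \cite{CMS}, is obtained by covering the level sets of an area function with balls and then enlarging these balls. The argument carries over to doubling measures \cite{R} and, for bounded radii, to locally doubling measures \cite{CMM}.

The Gaussian measure $d\g(x)=(2\pi)^{-n/2}e^{-|x|^2/2}\,dx$ is in neither class. It does double on the \emph{admissible} balls of Mauceri and Meda \cite{MM}, those $B(y,t)$ for which $t$ is at most a fixed multiple of
$$m(y)=\min\{1,1/|y|\}.$$
Maas, van Neerven and Portal \cite{MNP} proved an atomic decomposition and a change of aperture theorem for $T^{1,q}(\g)$, $1<q<\infty$, on the region $\{t<m(y)\}$. Amenta and Kemppainen \cite{AK} simplified the proof and extended it to weighted metric spaces in which the measure doubles on the admissible balls. Forzani, Scotto and Urbina \cite{FSU} treat $T^{1,q}(\g)$, $1\le q\le\infty$, for functions on the whole half-space, but cut off the cones so that, again, only admissible balls occur. Outside the admissible range the usual tools are lost: the uncentred Gaussian maximal operator is not of weak type $(1,1)$ when $n\ge2$ \cite{Sj}.

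In this paper we show that the atomic decomposition needs neither admissibility nor doubling. Theorem \ref{thm:atomic} establishes it for every log-concave measure, on every region of the half-space, and for all $0<p<q\le\infty$. The constants depend on the dimension but not on the measure or the region. In this theorem the tent over a ball $B$ consists of the balls which lie in $B$ up to a fraction $\e$ of their measure, where $\e>0$ is arbitrary.

The usual tents correspond to $\e=0$, and for the Gaussian measure we determine when they can be used. If $n\ge2$, they can on $\{t<\omega(|y|)\}$ precisely when $\limsup_{r\to\infty}\omega(r)/r<1$ (Theorem \ref{thm:threshold}). Thus, at infinity, the restriction $t<1/|y|$ of \cite{MNP} can be relaxed to $t<\theta|y|$ for every $\theta<1$, but not to $t<|y|$. In particular the relaxed tents are needed on the whole half-space.

Finally we return to the admissible region and prove that the best constant in the change of aperture from $1$ to $\alpha$ is of order
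$$e^{\alpha/p}\,\alpha^{(n-1)/(2\min\{p,q\})}$$
for all $0<p<\infty$ and $0<q\le\infty$ (Theorem \ref{thm:aperture}). Bounds of the form $e^{c\alpha^2}$ are given in \cite{AK}; the sharp euclidean result is due to Auscher \cite{Au}.

Our main tool is a Vitali selection performed on certain convex \emph{cores} of the balls. This is modelled on the use of Macbeath regions in the economic cap covering theorem of B\'ar\'any and Larman \cite{BL}, which concerns half-spaces and has been extended to log-concave measures by Pafis \cite{P}. For balls the additional ingredient is the power of a point with respect to a sphere. The covering theorem yields a halo estimate (Corollary \ref{cor:halo}). For $\g$ that estimate is already a consequence of the $L^p$ bounds in \cite{FSSU}; for maximal operators associated with exponential measures see \cite{NSSS,BuiLy}. In passing from coverings to atoms we sort the balls by their density in the level sets, as Chang and Fefferman \cite{CF} do with rectangles.

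\section{Balls and their cores}

We fix $n\ge1$ and a log-concave function $\rho:\R^n\to[0,\infty)$ which is not zero almost everywhere, and put $d\mu=\rho\,dx$. Such a function is bounded on bounded sets; we do not assume that $\mu$ is finite. A \emph{ball} is an open euclidean ball of positive $\mu$-measure, and we write $M_B=\sup_B\rho$. No constant in Sections 2 and 3 depends on $\rho$.

\begin{lemma}\label{lem:john}
For every ball $B$ there are a point $b_B$ and a Hilbert norm $\|\cdot\|_B$ on $\R^n$, with open unit ball $E_B$, such that
\begin{enumerate}[\rm(i)]
\item $b_B+E_B\subseteq B\cap\{\rho\ge e^{-2}M_B\}$;
\item $\rho(x)\le eM_B\exp(-\|x-b_B\|_B/(3n))$ for all $x\in B$.
\end{enumerate}
In particular $\mu(B)\eqsim M_B|E_B|$, with constants depending only on $n$.
\end{lemma}

\begin{proof}
Consider the bounded convex set $L=B\cap\{\rho\ge e^{-2}M_B\}$ and pick $x_0\in B$ with $\rho(x_0)\ge e^{-1}M_B$. By log-concavity, if $s\ge1$, $x\in B$ and $\rho(x)\ge e^{-s}M_B$, then $x_0+(x-x_0)/s\in L$. For large $s$ these points $x$ form a set of positive volume, so $L$ has interior points. John's theorem \cite{J} gives a point $b_B$ and an open ellipsoid $E_B$ centred at $0$ with $b_B+E_B\subseteq L\subseteq b_B+n\overline{E_B}$. This proves (i).

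If $x\in B$ and $\rho(x)>0$, take $s=1+\log(M_B/\rho(x))$. Then $\|x-x_0\|_B\le2ns$, so $\|x-b_B\|_B\le3ns$, which is (ii).
\end{proof}

We fix one choice of $b_B$ and $E_B$ for each ball. With $r_\delta:=3n\log(e/\delta)$, part (ii) shows that
\begin{equation}\label{eq:level}
x\in B,\quad \rho(x)\ge\delta M_B\quad\Longrightarrow\quad\|x-b_B\|_B\le r_\delta .
\end{equation}

\begin{definition}
For $0<\eta\le e^{-2}$, the \emph{$\eta$-core} of a ball $B$ is the convex set
$$K_\eta(B)=\big\{z\in\R^n:\ z+\eta E_B\subseteq B\cap\{\rho\ge\eta M_B\}\big\}.$$
\end{definition}

\begin{lemma}\label{lem:core}
For every $\delta>0$ there is $\eta=\eta(n,\delta)$ such that $\mu(B\setminus K_\eta(B))\le\delta\mu(B)$ for all balls $B$.
\end{lemma}

\begin{proof}
The convex set $L=B\cap\{\rho\ge\eta M_B\}$ contains $b_B+E_B$, and therefore $\eta b_B+(1-\eta)L\subseteq K_\eta(B)\subseteq L$. By \eqref{eq:level},
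$$\mu(L\setminus K_\eta(B))\le n\eta M_B|L|\le n\eta\, r_\eta^n\,M_B|E_B|.$$
By Lemma \ref{lem:john}(ii) and a linear change of variables,
$$\mu(B\setminus L)\lesssim M_B|E_B|\int_{\R^n}\min\{\eta,e^{1-|x|/(3n)}\}\,dx.$$
In both bounds the coefficient of $M_B|E_B|\eqsim\mu(B)$ tends to $0$ with $\eta$.
\end{proof}

So far only the convexity of $B$ has been used. To exploit its roundness we introduce, for $B=B(y,t)$, the concave function $\psi_B$ and the positive number $h_B$ given by
$$\psi_B(x)=t^2-|x-y|^2,\qquad h_B=\psi_B(b_B).$$
Then $B=\{\psi_B>0\}$ and
\begin{equation}\label{eq:taylor}
\psi_B(x+v)=\psi_B(x)+\nabla\psi_B(x)\cdot v-|v|^2 .
\end{equation}
Since $\psi_B(b_B\pm v)\ge0$ when $\|v\|_B\le1$, homogeneity gives
\begin{equation}\label{eq:h}
|\nabla\psi_B(b_B)\cdot v|\le h_B\|v\|_B,\qquad |v|^2\le h_B\|v\|_B^2\qquad(v\in\R^n).
\end{equation}

\begin{lemma}\label{lem:power}
Let $B$ be a ball.
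\begin{enumerate}[\rm(i)]
\item $\rho\psi_B\le C_nM_Bh_B$ on $\R^n$.
\item $\psi_B\ge c_{n,\eta}h_B$ on $K_\eta(B)$, where $c_{n,\eta}>0$.
\item For every $r>0$ there is a ball $B^*$, concentric with $B$, which contains $b_B+r\overline{E_B}$ and satisfies $\mu(B^*)\le C_{n,r}\,\mu(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the subscript $B$.

(i): By \eqref{eq:taylor} and \eqref{eq:h}, $\psi(x)\le h(1+\|x-b\|)$. On $B$ apply Lemma \ref{lem:john}(ii); outside $B$ we have $\psi\le0$.

(ii): Let $z\in K_\eta(B)$ and $\sigma=\eta/(2r_\eta)$. By \eqref{eq:level} the point $z+\sigma(z-b)$ lies in $B$, so concavity gives $\psi(z)\ge\sigma h/(1+\sigma)$.

(iii): Put $N=r+r^2$ and $B^*=\{\psi>-Nh\}$. This ball contains $b+r\overline E$ by \eqref{eq:taylor} and \eqref{eq:h}. Let $x\in B^*$ and $\tau=1/(N+1)$. The point $x'=b+\tau(x-b)$ lies in $B$, because $\psi(x')>(1-\tau)h-\tau Nh=0$. Hence
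$$\rho(x)^\tau(e^{-2}M)^{1-\tau}\le\rho(x')\le eM\exp(-\tau\|x-b\|/(3n)).$$
Thus $\rho(x)\le e^{3/\tau}M\exp(-\|x-b\|/(3n))$ on $B^*$, and we integrate.
\end{proof}

The next lemma replaces the fact that of two intersecting balls the smaller one lies in a fixed dilate of the larger one.

\begin{lemma}[Engulfing property]\label{lem:engulf}
Let $B$ and $B'$ be balls whose $\eta$-cores intersect, and suppose that $\mu(B')\le2\mu(B)$. Then $\eta M_B\le M_{B'}\le\eta^{-1}M_B$ and
$$\|x-b_B\|_B\le C_{n,\eta}\big(1+\|x-b_{B'}\|_{B'}\big)\qquad(x\in\R^n).$$
\end{lemma}

\begin{proof}
Constants depend on $n$ and $\eta$. Let $z$ belong to both cores. Then $\rho(z)$ lies in $[\eta M_B,M_B]$ and in $[\eta M_{B'},M_{B'}]$, which proves the first assertion. As $\|z-b_B\|_B$ and $\|z-b_{B'}\|_{B'}$ are at most $r_\eta$, it remains to prove that $E_{B'}\subseteq CE_B$.

Assume first that $h_{B'}\le h_B$; in this case we shall not use the hypothesis on the measures. Let $v\in\eta E_{B'}$. Then $|v|^2\le h_B$ by \eqref{eq:h}, and
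$$\rho(z+\tau v)\ge\eta M_{B'}\ge\eta^2M_B\qquad(|\tau|\le1).$$
Lemma \ref{lem:power}(i) gives $\psi_B(z\pm v)\lesssim h_B$. Since $\psi_B(z)>0$, it follows from \eqref{eq:taylor} that $|\nabla\psi_B(z)\cdot v|\lesssim h_B$. Together with Lemma \ref{lem:power}(ii) this shows that
$$\psi_B(z+\tau v)\ge(c_{n,\eta}-C\tau)h_B>0$$
for some $\tau\in(0,1]$ depending only on $n$ and $\eta$. So $z+\tau v\in B$, and \eqref{eq:level} yields $\tau\|v\|_B\le r_{\eta^2}+r_\eta$, as required.

If $h_B<h_{B'}$, the same argument with the balls interchanged gives $E_B\subseteq CE_{B'}$. Moreover $|E_{B'}|\eqsim\mu(B')/M_{B'}\lesssim\mu(B)/M_B\eqsim|E_B|$. In coordinates in which $E_B$ is the unit ball, the semi-axes of $E_{B'}$ are therefore bounded below and have bounded product. Hence they are bounded above.
\end{proof}

\begin{theorem}[Covering theorem]\label{thm:cover}
Let $\lambda,\e\in(0,1)$, let $\mu(O)<\infty$, and let $\F$ be a family of balls with $\mu(B\cap O)\ge\lambda\mu(B)$ for all $B\in\F$. Then there are countably many balls $B_j\in\F$ and subfamilies $\F_j$ with union $\F$ such that
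\begin{enumerate}[\rm(i)]
\item $\sum_j\mu(B_j)\le2\lambda^{-1}\mu(O)$;
\item if $B\in\F_j$, then $\mu(B)\le2\mu(B_j)$ and $K_\eta(B)\cap K_\eta(B_j)\ne\emptyset$, where $\eta=\eta(n,\lambda/2)$ is given by Lemma \ref{lem:core};
\item $\mu\big(\bigcup_{B\in\F_j}B\big)\le C_{n,\lambda}\,\mu(B_j)$;
\item there is a ball $B_j^*$ with $\mu(B_j^*)\le C_{n,\lambda,\e}\,\mu(B_j)$ such that $\mu(B\setminus B_j^*)\le\e\mu(B)$ for all $B\in\F_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $i=0,1,\dots$ in turn, choose among the balls $B\in\F$ with
$$2^{-i-1}\mu(O)<\lambda\mu(B)\le2^{-i}\mu(O)$$
a maximal family whose $\eta$-cores are disjoint from each other and from the cores chosen before. Every $B\in\F$ satisfies $\mu(K_\eta(B)\cap O)\ge\frac\lambda2\mu(B)$. Hence the chosen balls $B_j$ are countable in number and satisfy (i). Let $\F_j$ consist of all $B\in\F$ having the two properties in (ii). By maximality, $\F=\bigcup_j\F_j$.

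If $x\in B\in\F_j$, Lemmas \ref{lem:john}(ii) and \ref{lem:engulf} give
$$\rho(x)\le CM_{B_j}\exp(-c\|x-b_{B_j}\|_{B_j}),$$
with $C,c>0$ depending only on $n$ and $\lambda$. The right-hand side has Lebesgue integral $\lesssim\mu(B_j)$, which proves (iii).

Finally let $\eta'=\eta(n,\e)$. By \eqref{eq:level} and Lemma \ref{lem:engulf}, the cores $K_{\eta'}(B)$ with $B\in\F_j$ all lie in $b_{B_j}+r\overline{E_{B_j}}$ for some $r=r(n,\lambda,\e)$. So (iv) follows from Lemmas \ref{lem:power}(iii) and \ref{lem:core}.
\end{proof}

Combining (i) and (iii) we obtain:

\begin{corollary}\label{cor:halo}
Let $\lambda\in(0,1)$ and let $O$ be measurable. The union of all balls $B$ with $\mu(B\cap O)\ge\lambda\mu(B)$ has measure at most $C_{n,\lambda}\,\mu(O)$.
\end{corollary}

\section{Log-concave tent spaces}

Let $D$ be any Borel subset of $\R^n\times(0,\infty)$, endowed with the measure $d\nu=d\mu(y)\frac{dt}t$. The pairs $(y,t)$ with $\mu(B(y,t))=0$ form a null set, which we remove from $D$. Unless stated otherwise, $0<p<q\le\infty$.

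\begin{definition}
The \emph{tent space} $T^{p,q}(\mu;D)$ consists of the measurable functions $f$ on $D$ for which $\|f\|_{T^{p,q}}:=\|\A f\|_{L^p(\mu)}$ is finite, where
$$\A f(x)=\Big(\iint_D\frac{\one_{B(y,t)}(x)}{\mu(B(y,t))}|f(y,t)|^q\,d\nu(y,t)\Big)^{1/q}.$$
For $q=\infty$ we let $\A f(x)$ be the essential supremum of $|f|$ on the cone $\{(y,t)\in D:|x-y|<t\}$.
\end{definition}

For $\mu=\g$, $p=1$ and $D=\{t<m(y)\}$ this is the norm of \cite{MNP}.

\begin{definition}
Let $0\le\e<1$. The \emph{$\e$-tent} over a ball $B$ is
$$\T_\e(B)=\{(y,t)\in D:\ \mu(B(y,t)\setminus B)\le\e\,\mu(B(y,t))\}.$$
An \emph{$\e$-atom} is a function $a$ which, for some ball $B$, vanishes outside $\T_\e(B)$ and satisfies $\|a\|_{L^q(\nu)}\le\mu(B)^{1/q-1/p}$. An \emph{$\e$-atomic decomposition} of $f$ is an almost everywhere identity $f=\sum_j\lambda_ja_j$ with $\e$-atoms $a_j$ and $\sum_j|\lambda_j|^p<\infty$. If $p>1$ we also require the atoms to be disjointly supported.
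\end{definition}

When $\rho>0$ everywhere, $\T_0(B)=\{(y,t)\in D:B(y,t)\subseteq B\}$ is the usual tent. Any atomic decomposition satisfies
\begin{equation}\label{eq:sub}
|f|^p\le\sum_j|\lambda_j|^p|a_j|^p,\qquad(\A f)^p\le\sum_j|\lambda_j|^p(\A a_j)^p .
\end{equation}
For $p\le1$ this follows from the subadditivity of $|\cdot|^p$ and $\|\cdot\|_{L^q}^p$. For disjointly supported atoms it follows from the inclusion $\ell^p\subseteq\ell^q$.

\begin{lemma}\label{lem:atom}
Every $\e$-atom $a$ satisfies $\|a\|_{T^{p,q}}\le C_{n,p,q,\e}$.
\end{lemma}

\begin{proof}
Let $B$ be the ball associated with $a$. The function $\A a$ vanishes outside the union $U$ of the balls $B(y,t)$ with $(y,t)\in\T_\e(B)$, and $\mu(U)\lesssim\mu(B)$ by Corollary \ref{cor:halo}. Fubini's theorem gives $\|\A a\|_{L^q(\mu)}\le\|a\|_{L^q(\nu)}$. By H\"older's inequality, $\|\A a\|_{L^p(\mu)}\le\mu(U)^{1/p-1/q}\|a\|_{L^q(\nu)}\lesssim1$.
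\end{proof}

\begin{theorem}[Atomic decomposition]\label{thm:atomic}
Let $\mu$ be log-concave, let $D\subseteq\R^n\times(0,\infty)$ be a Borel set, and let $0<p<q\le\infty$ and $0<\e<1$. A function $f$ belongs to $T^{p,q}(\mu;D)$ if and only if it has an $\e$-atomic decomposition, and
$$\|f\|_{T^{p,q}}^p\eqsim\inf\sum_j|\lambda_j|^p,$$
the infimum being taken over all such decompositions. The series converge in $T^{p,q}(\mu;D)$, the atoms may always be taken disjointly supported, and the constants depend only on $n,p,q,\e$.
\end{theorem}

We isolate the part of the proof which turns coverings into atoms, since it will be used again with $\e=0$. For a measurable set $O\subseteq\R^n$ write
$$D(O)=\{(y,t)\in D:\ \mu(B(y,t)\cap O)>\tfrac12\mu(B(y,t))\}.$$

\begin{lemma}\label{lem:abstract}
Let $0\le\e\le\frac14$. Suppose that for every $O$ of finite measure, $D(O)$ is covered by countably many tents $\T_\e(B_j^*)$ with $\sum_j\mu(B_j^*)\le C_0\mu(O)$. Then every $f\in T^{p,q}(\mu;D)$ has a decomposition into disjointly supported $\e$-atoms, associated with balls from these coverings, such that
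$$\sum_j|\lambda_j|^p\le C_{p,q}C_0\|f\|_{T^{p,q}}^p.$$
\end{lemma}

\begin{proof}
If $S\subseteq D$ and $G\subseteq\R^n$ are measurable, and $\mu(B(y,t)\cap G)\ge\frac14\mu(B(y,t))$ for all $(y,t)\in S$, then
\begin{equation}\label{eq:fubini}
\|f\one_S\|_{L^q(\nu)}\le4^{1/q}\|\one_G\A f\|_{L^q(\mu)}.
\end{equation}
For $q<\infty$ this is Fubini's theorem. For $q=\infty$, apply the case $q=1$ to the indicator of the set where $|f|$ exceeds the right-hand side.

For $k\in\Z$ let $O_k=\{\A f>2^k\}$. The sets $D(O_k)$ decrease in $k$, and their intersection is empty because $\mu(O_k)\to0$ as $k\to\infty$. By \eqref{eq:fubini} with $G=\{\A f=0\}$, the function $f$ vanishes almost everywhere outside their union.

Cover $D(O_k)$ by tents $\T_\e(B_{k,j}^*)$ as in the hypothesis, and partition $D(O_k)\setminus D(O_{k+1})$ into Borel sets $S_{k,j}\subseteq\T_\e(B_{k,j}^*)$. We may apply \eqref{eq:fubini} with $S=S_{k,j}$ and $G=B_{k,j}^*\setminus O_{k+1}$, and obtain
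$$\|f\one_{S_{k,j}}\|_{L^q(\nu)}\le4^{1/q}2^{k+1}\mu(B_{k,j}^*)^{1/q}.$$
Thus, with $\lambda_{k,j}=4^{1/q}2^{k+1}\mu(B_{k,j}^*)^{1/p}$, the functions $a_{k,j}=f\one_{S_{k,j}}/\lambda_{k,j}$ are disjointly supported $\e$-atoms and $f=\sum_{k,j}\lambda_{k,j}a_{k,j}$. Finally,
$$\sum_{k,j}\lambda_{k,j}^p\lesssim C_0\sum_k2^{kp}\mu(O_k)\lesssim C_0\|\A f\|_{L^p(\mu)}^p.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:atomic}]
By \eqref{eq:sub} and Lemma \ref{lem:atom}, every decomposition satisfies $\|f\|_{T^{p,q}}^p\lesssim\sum_j|\lambda_j|^p$. Applied to the tails, this also proves convergence.

For the other direction we may assume $\e\le\frac14$, since the tents increase with $\e$. Apply Theorem \ref{thm:cover} with $\lambda=\frac12$ to the family $\{B(y,t):(y,t)\in D(O)\}$. Parts (i) and (iv) give the hypothesis of Lemma \ref{lem:abstract}, with $C_0=C_0(n,\e)$.
\end{proof}

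\begin{remark}
If $n=1$ and $q<\infty$, one may take $\e=0$. Indeed, the union of the family $\F_j$ is then an open interval $I_j$ with $\mu(I_j)\lesssim\mu(B_j)$, and the proof of Lemma \ref{lem:abstract} works with $I_j$ in place of $B_j^*$. An atom associated with an unbounded interval $I$ can be split along the tents over $I\cap(-r_i,r_i)$, where $r_i$ increases so fast that the $L^q$-norms of the pieces decay geometrically.
\end{remark}

\section{Gaussian tent spaces}

From now on $\mu=\g$, and $\rho$ is the Gaussian density. For a continuous function $\omega:[0,\infty)\to(0,\infty)$ we put
$$D_\omega=\{(y,t)\in\R^n\times(0,\infty):\ t<\omega(|y|)\}.$$

\begin{theorem}[Atomic decomposition with ordinary tents]\label{thm:threshold}
Let $n\ge2$ and $0<p<q\le\infty$.
\begin{enumerate}[\rm(i)]
\item If $\limsup_{r\to\infty}\omega(r)/r<1$, then Theorem \ref{thm:atomic} holds for $T^{p,q}(\g;D_\omega)$ with $\e=0$, the constants depending on $n,p,q,\omega$.
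\item If $\limsup_{r\to\infty}\omega(r)/r\ge1$ and $D\supseteq D_\omega$, then some $f\in T^{p,q}(\g;D)$ has no $0$-atomic decomposition. This applies in particular to $D=\R^n\times(0,\infty)$.
\end{enumerate}
\end{theorem}

Two lemmas are needed. We write $\hat x=x/|x|$ and make repeated use of the identity
\begin{equation}\label{eq:cos}
|x-y|^2=(|x|-|y|)^2+|x||y||\hat x-\hat y|^2.
\end{equation}
The first lemma is a standard computation; compare \cite{FSSU}.

\begin{lemma}\label{lem:volume}
Let $R=|y|-t\ge1$ and $d=\min\{t,1/R\}$. Then
$$\g(B(y,t))\eqsim e^{-R^2/2}\,d\,\min\{1,td\}^{(n-1)/2}.$$
\end{lemma}

\begin{proof}
After a rotation the ball is $\{(R+s,x'):|x'|^2<s(2t-s)\}$. Its measure is at most a constant times
$$e^{-R^2/2}\int_0^{2t}e^{-Rs}\min\{1,2ts\}^{(n-1)/2}\,ds,$$
and $\min\{1,2ts\}\le\min\{1,td\}\max\{1,2s/d\}$. This gives the upper bound. For the lower bound, integrate over $d/2<s<d$ and $|x'|^2<\frac12\min\{1,td\}$, where $|x|^2\le R^2+4$.
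\end{proof}

\begin{lemma}\label{lem:exact}
Let $n\ge2$ and $\limsup_{r\to\infty}\omega(r)/r<1$. For each $B=B(y,t)$ with $(y,t)\in D_\omega$ there is a ball $\widetilde B$ with $\g(\widetilde B)\le C_{n,\eta,\omega}\,\g(B)$ which contains every ball $B'=B(y',t')$ such that
$$(y',t')\in D_\omega,\qquad\g(B')\le2\g(B),\qquad K_\eta(B')\cap K_\eta(B)\ne\emptyset.$$
\end{lemma}

\begin{proof}
Constants depend on $n,\eta,\omega$. Choose $\theta<1$ and $r_0\ge1$ such that $\omega(r)\le\theta r$ for $r\ge r_0$. Let $R$ and $R'$ be the distances of $B$ and $B'$ to the origin. A point $z$ in both cores satisfies
\begin{equation}\label{eq:z}
0\le|z|^2-R^2\le2\log(1/\eta),\qquad0\le|z|^2-R'^2\le2\log(1/\eta).
\end{equation}

Suppose first that $R$ is so large that \eqref{eq:z} forces $r_0\le R/2\le R'\le2R$. Then $t\le\kappa R$ and $t'\le\kappa R'$, where $\kappa=\theta/(1-\theta)$. Lemma \ref{lem:volume} and \eqref{eq:z} give $\g(B)\eqsim e^{-R^2/2}\Phi(t)$ and $\g(B')\eqsim e^{-R^2/2}\Phi(t')$, where
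$$\Phi(s)=s^{(n-1)/2}\min\{s,1/R\}^{(n+1)/2}.$$
Since $n\ge2$, it follows that $t'\lesssim t$. Put $d=\min\{t,1/R\}$. By \eqref{eq:z} and the fact that $z\in B\cap B'$, both $|z|-R$ and $|z|-R'$ are non-negative and $\lesssim d$. From \eqref{eq:cos} and $|z-y|<t$ we get
$$R^2|\hat z-\hat y|^2\le t^2-\big(t-(|z|-R)\big)^2\lesssim td,$$
and likewise for $y'$. Hence, for some constant $C_1\ge1$,
$$t'\le C_1t,\qquad|R-R'|\le C_1d,\qquad R^2|\hat y-\hat y'|^2\le C_1td.$$

For $N\ge2C_1$ define
$$\widetilde B=B(c,r),\qquad r=2Nt,\qquad c=(R-Nd+r)\hat y.$$
The number $\Delta=R'-R+Nd$ lies in $[\frac12Nd,\frac32Nd]$, and $r-t'\ge\frac32Nt\ge\Delta$. Also $|c|-|y'|=r-t'-\Delta$ and $|c||y'|\lesssim NR^2$. By \eqref{eq:cos}, with $C_2$ independent of $N$,
$$(r-t')^2-|c-y'|^2\ge\Delta(r-t')-C_2Ntd\ge\big(\tfrac34N^2-C_2N\big)td.$$
Fix $N$ so large that this is positive. Then $B'\subseteq\widetilde B$. If in addition $R^2\ge2N$, the distance $R-Nd$ from $\widetilde B$ to the origin is at least $R/2$, and its square is at least $R^2-2N$. Lemma \ref{lem:volume} then shows that $\g(\widetilde B)\lesssim\g(B)$.

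It remains to consider $R\le R_0$, for a constant $R_0$. Then $R'$ is bounded too. Since $|y|\le\max\{r_0,R/(1-\theta)\}$, and likewise for $y'$, both balls lie in a fixed bounded set. On bounded sets $\g$ is comparable to Lebesgue measure. Hence $t'\lesssim t$, and we may take $\widetilde B=B(y,Ct)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
(i): Apply Theorem \ref{thm:cover} with $\lambda=\frac12$ to the balls $B(y,t)$ with $(y,t)\in D(O)$. By its parts (i) and (ii) and Lemma \ref{lem:exact}, the tents $\T_0(\widetilde B_j)$ satisfy the hypothesis of Lemma \ref{lem:abstract}. The converse direction follows from \eqref{eq:sub} and Lemma \ref{lem:atom} as before.

(ii): There are $r_k\to\infty$ and $\delta_k\to0$ with $\omega(r_k)>(1-\delta_k)r_k$ and $\delta_k\ge r_k^{-1/2}$. Put $R=\delta_kr_k$ and $t=(1-\delta_k)r_k$, so that $R\to\infty$ and $t/R\to\infty$ as $k\to\infty$. We may assume $R\ge3$ and $t\ge R+2$. Choose $0<\delta\le1/(2R)$ so small that
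$$S=S_k=\big\{(y,\tau):\ \big||y|-R-t\big|<\delta,\ |\tau-t|<\delta\big\}\subseteq D_\omega.$$
All balls $B(y,\tau)$ with $(y,\tau)\in S$ lie in $U=\{|x|>R-1/R\}$, and $\g(U)\lesssim R^{n-2}e^{-R^2/2}$. As in Lemma \ref{lem:atom},
\begin{equation}\label{eq:upperS}
\|\one_S\|_{T^{p,q}}^p\le\nu(S)^{p/q}\g(U)^{1-p/q}.
\end{equation}
We claim that for every ball $B=B(c,r)$,
\begin{equation}\label{eq:claim}
\frac{\nu(S\cap\T_0(B))}{\nu(S)}\le\sigma_k\frac{\g(B)}{\g(U)},\qquad\text{where }\ \sigma_k=C_n\big((R/t)^{(n-1)/2}+\g(U)\big).
\end{equation}

To prove this, suppose that $B(y,\tau)\subseteq B$ for some $(y,\tau)\in S$. Put $a=|c|-r$ and $R_+=R+1/R$. Then $a\le|y|-\tau<R_+\le\tau\le r$. If $a\le1$, then $B$ contains a unit ball lying in $B(0,3)$, so $\g(B)\gtrsim1$ and \eqref{eq:claim} is clear.

If $a>1$, let $u=R(R_+-a)$ and $\Delta=|y|-\tau-a$, so that $0\le\Delta\le u/R$. From $|c-y|\le r-\tau$ and \eqref{eq:cos} we obtain
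$$|c||y||\hat c-\hat y|^2\le(r-\tau)^2-(r-\tau-\Delta)^2\le2|c|u/R.$$
Thus $|\hat c-\hat y|^2\le2u/(Rt)$. By rotation invariance, the left-hand side of \eqref{eq:claim} is $\lesssim(u/(Rt))^{(n-1)/2}$. On the other hand $r\ge a$ and $a^2\le aR_+\le R^2+3-u$, so Lemma \ref{lem:volume} gives
$$\g(B)\eqsim a^{-1}e^{-a^2/2}\gtrsim R^{1-n}e^{u/2}\g(U).$$
Since $u^{(n-1)/2}e^{-u/2}$ is bounded, \eqref{eq:claim} follows.

By \eqref{eq:claim} and H\"older's inequality, every $0$-atom $a_j$ satisfies
$$\iint_S|a_j|^p\,d\nu\le\big(\sigma_k\nu(S)/\g(U)\big)^{1-p/q}.$$
Now suppose that $f=\sum_j\lambda_ja_j$ is a $0$-atomic decomposition and that $|f|\ge c_k\one_{S_k}$. Integrating the first inequality of \eqref{eq:sub} over $S_k$ and using \eqref{eq:upperS}, we find
$$\sum_j|\lambda_j|^p\ge\sigma_k^{-(1-p/q)}\,c_k^p\,\|\one_{S_k}\|_{T^{p,q}}^p.$$
As $n\ge2$, we have $\sigma_k\to0$. Pass to a subsequence for which the $S_k$ are disjoint and $\sigma_k^{1-p/q}\le4^{-k}$, and let
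$$f=\sum_{k\ge1}c_k\one_{S_k},\qquad c_k^p\|\one_{S_k}\|_{T^{p,q}}^p=2^{-k}.$$
Then $\|f\|_{T^{p,q}}^p\le1$, while a $0$-atomic decomposition of $f$ would satisfy $\sum_j|\lambda_j|^p\ge2^k$ for every $k$.
\end{proof}

\begin{remark}\label{rem:adm}
On the admissible region $\{t<m(y)\}$, Lemma \ref{lem:exact} holds for all $n\ge1$ with $\widetilde B=B(y,Ct)$. Indeed, $\rho\eqsim\rho(y)$ on $B(y,Cm(y))$ for any fixed $C$, and hence on every admissible ball meeting $B$, so that $t'\lesssim t$. On this region we therefore obtain disjointly supported $0$-atoms whose balls $B(c,r)$ satisfy $r\le C_nm(c)$. For $p=1$ this is \cite[Theorem 3.4]{MNP} at one scale of admissibility; the passage to the other scales is \cite[Lemma 3.6]{MNP}.
\end{remark}

We end with the dependence on the aperture. Here $n\ge1$, $D=\{t<m(y)\}$, and $0<p<\infty$ and $0<q\le\infty$ are arbitrary.

\begin{definition}
For $\alpha\ge1$ let
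$$\A_\alpha f(x)=\Big(\iint_D\frac{\one_{B(y,\alpha t)}(x)}{\g(B(y,t))}|f(y,t)|^q\,d\nu(y,t)\Big)^{1/q},$$
with an essential supremum if $q=\infty$. We denote by $C_{p,q}(\alpha)$ the least constant such that $\|\A_\alpha f\|_{L^p(\g)}\le C_{p,q}(\alpha)\|\A f\|_{L^p(\g)}$ for all $f$.
\end{definition}

\begin{theorem}[Sharp change of aperture]\label{thm:aperture}
For all $\alpha\ge1$,
$$C_{p,q}(\alpha)\eqsim e^{\alpha/p}\,\alpha^{(n-1)/(2\min\{p,q\})},$$
with constants depending only on $n,p,q$.
\end{theorem}

\begin{proof}
We shall use that $\rho(y+v)=\rho(y)e^{-y\cdot v-|v|^2/2}$, and that for fixed $s\ge1$,
$$I_s(\beta):=\int_{|v|<\beta}e^{v_1/s}\,dv\eqsim e^{\beta/s}\beta^{(n-1)/2}\qquad(\beta\ge1).$$

\emph{Step 1: the upper bound for $p\le q$.} For $(y,t)\in D$ we have
$$\g(B(y,\alpha t))\le\rho(y)t^nI_1(\alpha)\lesssim I_1(\alpha)\g(B(y,t)).$$
Hence $\|\A_\alpha f\|_{L^q(\g)}\lesssim I_1(\alpha)^{1/q}\|f\|_{L^q(\nu)}$, which settles the case $p=q$.

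Let $p<q$ and let $a$ be an atom as in Remark \ref{rem:adm}, with ball $B=B(c,r)$. Let $y_0$ be the point of $\overline B$ closest to the origin. All $(y,t)\in\T_0(B)$ satisfy $t\le\min\{r,m(y_0)\}$. So $\A_\alpha a$ vanishes outside $B(y_0,\beta)$, where $\beta=2r+\alpha\min\{r,m(y_0)\}$. Since $\beta\le3\alpha r$ and $\beta|y_0|\le\alpha+C$,
$$\g(B(y_0,\beta))\le\rho(y_0)\beta^n\int_{|v|<1}e^{(\alpha+C)v_1}\,dv\lesssim\rho(y_0)r^nI_1(\alpha)\eqsim I_1(\alpha)\g(B).$$
By H\"older's inequality, $\|\A_\alpha a\|_{L^p(\g)}^p\lesssim I_1(\alpha)$. Summing over a decomposition into disjointly supported atoms, as in \eqref{eq:sub}, gives $C_{p,q}(\alpha)\lesssim I_1(\alpha)^{1/p}$.

\emph{Step 2: a kernel estimate.} Let $s>1$ and $\beta\ge2$, and consider the operator $P$ with kernel
$$k(y,z)=m(y)^{-n}\big(\rho(z)/\rho(y)\big)^{1/s}\one_{\{|z-y|<\beta m(y)\}}.$$
We claim that $P$ has norm $\lesssim I_s(\beta)$ on $L^{s'}(dx)$, where $s'=s/(s-1)$. Clearly $\int k(y,z)\,dz\le I_s(\beta)$. By Schur's test it suffices to bound $\int k(y,z)\,dy$ for fixed $z$. Put $u=\frac12(|y|^2-|z|^2)$, so that $\rho(z)/\rho(y)=e^u$, and consider only points $y$ with $k(y,z)\neq0$.

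If $|y|^2\le\beta$, then $u\le\beta/2$. If $\beta<|y|^2\le2\beta$, then $|z|\ge|y|-\beta/|y|>0$, so $u\le\beta-\beta^2/(2|y|^2)\le3\beta/4$. These points contribute $\lesssim\beta^ne^{3\beta/(4s)}\lesssim I_s(\beta)$.

If $|y|^2>2\beta$, then $|z|\ge|y|/2$ and $u\le|y|(|y|-|z|)<\beta$. By \eqref{eq:cos},
$$|y|^4|\hat y-\hat z|^2\le2\big(\beta^2-\max\{u,0\}^2\big)\le4\beta(\beta-u).$$
For given $u$, the direction $\hat y$ therefore lies in a set of surface measure $\lesssim|y|^{2-2n}(\beta(\beta-u))^{(n-1)/2}$. Since $m(y)^{-n}dy=|y|^{2n-2}\,du\,d\hat y$, these points contribute at most a constant times
$$\int_{-\infty}^\beta e^{u/s}\big(\beta(\beta-u)\big)^{(n-1)/2}\,du\eqsim I_s(\beta).$$

\emph{Step 3: the upper bound for $p>q$.} Let $s=p/q$, let $g\ge0$ have norm $1$ in $L^{s'}(\g)$, and put $G=g\rho^{1/s'}$. Then
$$\int(\A_\alpha f)^qg\,d\g=\iint_D|f|^q\Lambda\,d\nu,\qquad\Lambda(y,t)=\frac1{\g(B(y,t))}\int_{B(y,\alpha t)}g\,d\g.$$
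For $(y,t)\in D$ and $x\in B(y,t)$,
\begin{equation}\label{eq:Lambda}
\rho(x)^{1/s'}\Lambda(y,t)\eqsim t^{-n}\int_{B(y,\alpha t)}G(z)\big(\rho(z)/\rho(y)\big)^{1/s}\,dz.
\end{equation}
Let $\M$ be the uncentred Hardy--Littlewood maximal operator for Lebesgue measure. If $t\le m(y)/2$, then \eqref{eq:Lambda} is $\lesssim\alpha^ne^{\alpha/(2s)}\M G(x)$.

If $t>m(y)/2$, consider the points $y'\in B(y,m(y))$ with $|y'|\le\max\{1,|y|\}$. They fill at least the fraction $2^{-n}$ of this ball and satisfy $m(y)\le m(y')\lesssim m(y)$ and $\rho(y')\eqsim\rho(y)$. With $\beta=\alpha+1$ we have $B(y,\alpha t)\subseteq B(y',\beta m(y'))$, so \eqref{eq:Lambda} is $\lesssim PG(y')$. Averaging over $y'$ bounds it by a constant times $\M(PG)(x)$.

In both cases $\Lambda(y,t)\lesssim H(x)$ for all $x\in B(y,t)$, where
$$H=\rho^{-1/s'}\big(\alpha^ne^{\alpha/(2s)}\M G+\M(PG)\big).$$
By Step 2 and the maximal theorem, $\|H\|_{L^{s'}(\g)}\lesssim I_s(\alpha)$. Consequently
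$$\int(\A_\alpha f)^qg\,d\g\lesssim\int(\A f)^qH\,d\g\lesssim I_s(\alpha)\|\A f\|_{L^p(\g)}^q.$$
Taking the supremum over $g$ gives $C_{p,q}(\alpha)\lesssim I_s(\alpha)^{1/q}$, which is the asserted bound.

\emph{Step 4: the lower bounds.} Since $C_{p,q}(\alpha)\ge1$, we may assume $\alpha\ge3$. Let $\delta=1/(4\alpha)$, take $|y_0|$ large in terms of $\alpha$, and put $t_0=1/|y_0|$. For $0<L\le2\alpha$ the set
$$S_L=B(y_0,Lt_0)\times\big((1-2\delta)t_0,(1-\delta)t_0\big)$$
is then contained in $D$.

For $f=\one_{S_\delta}$, the function $\A f$ vanishes outside $B(y_0,t_0)$, and $\A_\alpha f\ge\sup\A f$ on $B(y_0,(\alpha-1)t_0)$. Therefore
$$C_{p,q}(\alpha)^p\ge\frac{\g(B(y_0,(\alpha-1)t_0))}{\g(B(y_0,t_0))}\gtrsim I_1(\alpha).$$
This is the required bound when $p\le q$.

If $s=p/q>1$, take $|f(y,t)|^q=\delta^{-1}\rho(y)^{-1/s}\one_{S_{2\alpha}}(y,t)$. Then $(\A f)^q\lesssim\rho^{-1/s}\one_{B(y_0,3\alpha t_0)}$. For $x\in B(y_0,\alpha t_0)$ we have
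\begin{align*}
\A_\alpha f(x)^q&\gtrsim t_0^{-n}\int_{B(x,(\alpha-1)t_0)}\rho(y)^{-1/s}\,dy\\
&\ge\rho(x)^{-1/s}\int_{|v|<\alpha-1}e^{t_0|x|v_1/s}\,dv\gtrsim\rho(x)^{-1/s}I_s(\alpha),
\end{align*}
because $t_0|x|\to1$ uniformly as $|y_0|\to\infty$. Thus $\|\A f\|_{L^p(\g)}^p\lesssim(\alpha t_0)^n$ and $\|\A_\alpha f\|_{L^p(\g)}^p\gtrsim I_s(\alpha)^s(\alpha t_0)^n$. It follows that $C_{p,q}(\alpha)\gtrsim I_s(\alpha)^{1/q}$.
\end{proof}

\end{document}
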